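# Initial Segments of the Constructibility Degrees That Are Not Dual Algebraic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a countable initial segment of a dual algebraic lattice with countably many cocompact elements. Then $D$, with a greatest element adjoined, is the lattice of degrees of constructibility in a generic extension of $L$. In particular, dual algebraicity is not necessary for a countable lattice to be an initial segment of these degrees.

## 1. Introduction

Two reals $u,v$ have the same *degree over $V$* if $V[u]=V[v]$, and degrees are ordered by inclusion of these models. For $V=L$ these are the *degrees of constructibility*. The problem of determining their possible countable initial segments goes back to Sacks' construction of a minimal degree [8].

Adamowicz realized all finite lattices in [1], and all constructible countable well-founded upper semilattices in [2]. Lubarsky showed in [7] that there is a restriction: a countable lattice with 0 and 1 that is isomorphic to an initial segment of the degrees of constructibility must be complete.

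An element $c$ of a complete lattice is *cocompact* if $\bigwedge A\le c$ implies $\bigwedge F\le c$ for some finite $F\subseteq A$. The lattice is *dual algebraic* if each element is a meet of cocompact elements. Groszek and Shore proved in [3] that every constructibly countable dual algebraic lattice is realized. The account in the introduction of [9] lists this as the best positive result.

A dual algebraic lattice satisfies
$$x\vee\bigwedge_n a_n=\bigwedge_n\,(x\vee a_n)\qquad\text{whenever } a_0\ge a_1\ge\cdots. \tag{1}$$
A simple complete lattice that violates (1) consists of $0$, $1$, a chain $a_0>a_1>\cdots$, and an element $x$ that is a complement of every $a_n$. We realize this lattice and many others. As far as we know, no countable lattice violating (1) has been realized before.

**Main Theorem.** *Let $K$ be a dual algebraic lattice with countably many cocompact elements, and let $D\subseteq K$ be nonempty, countable and downward closed. There is a forcing notion $P$, preserving $\omega_1$, such that the degrees over $V$ of the reals of $V[G]$ are ordered like $D$ with a new greatest element adjoined. Moreover, if $u,v$ are reals of $V[G]$ and $u\in V[v]$, then $u$ is recursive in $v$ and a real of $V$.*

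The set $D$ need not be closed under joins, and this is why (1) can fail. It follows, for instance, that Lubarsky's condition is sufficient for all constructibly countable lattices whose proper principal ideals are chains (Corollary 5.2).

We do not decide whether completeness is sufficient in general. Theorem 5.3 shows that it is not sufficient for realizations with the last property in the Main Theorem.

The forcing $P$ uses uniform trees with interpolants, as in [6], [3] and [9], together with a pure decision argument modelled on Laver's [5]. The new ingredient is a family of exceptional branchings, each available after just one string. No degree in $D$ can tell whether such a branching has been taken, while a real that recognizes infinitely many of them computes the generic sequence.

## 2. Spaces with distances in a lattice

Fix $K$ and $D=\{d_j:j\in\omega\}$, repetitions allowed. After adding a new top to $K$ we may assume $1\notin D$. The set $C$ of cocompact elements is closed under finite meets. For each $j$ fix a sequence $d_j^0\ge d_j^1\ge\cdots$ in $C\setminus\{1\}$ with meet $d_j$.

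**Definition 2.1.** (a) A *space* is a set $X$ with a symmetric function $\rho:X\times X\to C$ such that $\rho(\xi,\eta)=1$ iff $\xi=\eta$, and $\rho(\xi,\zeta)\ge\rho(\xi,\eta)\wedge\rho(\eta,\zeta)$. For $a\in K$, let $\xi\equiv_a\eta$ mean $a\le\rho(\xi,\eta)$. This is an equivalence relation.

(b) For finite or infinite sequences of equal length, $\equiv_a$ is defined coordinatewise. Finite sequences of a given length form a space, with $\rho$ the meet of the coordinate distances.

(c) A *homomorphism* is a map that preserves every $\equiv_a$. An *isometry* is a map that preserves $\rho$.

The next lemma is a form of the constructions of Jónsson [4] and Lerman [6]. We prove it because we need its last clause.

**Lemma 2.2.** *Let $\alpha\ne\beta$ be points of a space $X$, and let $c\le\rho(\alpha,\beta)$. Let $Y_1,\dots,Y_r$ be spaces with points $\alpha_i\ne\beta_i$ in $Y_i$, such that either*

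(a) *$r=4$, $Y_i=\{\alpha_i,\beta_i\}$, and the four distances are $x,x',x,x'$, where $x\wedge x'=c$; or*

(b) *$r=3$ and $\rho(\alpha_i,\beta_i)=c$ for each $i$.*

*Glue these spaces into a ring by setting $\alpha=\alpha_1$, $\beta_i=\alpha_{i+1}$ and $\beta_r=\beta$. Then the given distances extend to make the union a space. For $\xi\in X$ and $\eta\notin X$, either $\rho(\xi,\eta)\le\rho(\xi,\alpha)$ or $\rho(\xi,\eta)\le\rho(\xi,\beta)$.*

*Proof.* Call $X,Y_1,\dots,Y_r$ the pieces, and call the identified points joints. A *chain* is a finite sequence of points in which neighbours lie in a common piece. Its *value* is the meet of the distances between neighbours. Deleting trivial steps and merging successive steps in the same piece does not lower the value. When neither operation is possible the chain is *reduced*, and it then runs around the ring in one direction.

Let $v(\xi)=c\wedge\rho(\xi,\iota)$, where $\iota$ is a joint of a piece containing $\xi$. The choice of $\iota$ is immaterial, since the joints of a piece are $\equiv_c$-equivalent. Every reduced chain from $\xi$ to $\eta$ has value at least $v(\xi)\wedge v(\eta)$. Call the chain *long* if it crosses two adjacent $Y_i$ in case (a), or crosses some $Y_i$ from joint to joint in case (b). A long chain has value exactly $v(\xi)\wedge v(\eta)$.

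Two different reduced chains from $\xi$ to $\eta$ together go all the way around the ring, so one of them is long. (In case (b), at most two of the three $Y_i$ have $\xi$ or $\eta$ as a point other than a joint.) Hence there is a largest value of a chain from $\xi$ to $\eta$. Call it $\rho(\xi,\eta)$.

The triangle inequality follows by concatenating chains. For distinct points of one piece, every reduced chain other than the direct step is long, so the old distance is unchanged. Finally, a chain that leaves $X$ passes through $\alpha$ or $\beta$. ∎

**Lemma 2.3.** *There is a countable space $\Theta$, consisting of distinct points $m_{n,k}$ $(n,k\in\omega)$, called marks, and other points, called plain, with the following properties.*

(i) *Every $c\in C\setminus\{1\}$ is the distance between two plain points.*

(ii) *For each $j\le n$ some plain point has distance $d_j^k$ from $m_{n,k}$. For every plain $\theta$ there is $j\le n$ with $\rho(m_{n,k},\theta)\le d_j^k$.*

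(iii) *If $x,x'\in C$ and $\alpha\equiv_{x\wedge x'}\beta$ are plain, there are plain $\gamma_1,\gamma_2,\gamma_3$ with $\alpha\equiv_x\gamma_1\equiv_{x'}\gamma_2\equiv_x\gamma_3\equiv_{x'}\beta$.*

(iv) *Let $\Delta\subseteq\Theta$ be finite, let $\theta_0\ne\theta_1$ be in $\Delta$, and let $\alpha,\beta$ be plain with $\rho(\alpha,\beta)\ge\rho(\theta_0,\theta_1)$. There are homomorphisms $h_1,h_2,h_3$ from $\Delta$ into the plain points such that*
$$\alpha=h_1(\theta_0),\quad h_1(\theta_1)=h_2(\theta_0),\quad h_2(\theta_1)=h_3(\theta_0),\quad h_3(\theta_1)=\beta .$$

*Proof.* Start with a tree whose edges are labelled, the distance between two vertices being the meet of the labels on the path joining them. Attach to a plain root one plain leaf for each label $c\in C\setminus\{1\}$. Give each $m_{n,k}$ exactly $n+1$ edges, labelled $d_0^k,\dots,d_n^k$. The first goes to the root and the others go to new plain leaves. This space satisfies (i) and (ii).

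Now meet all nontrivial instances of (iii) and (iv) in $\omega$ steps by Lemma 2.2, declaring every new point plain. For (iv) the $Y_i$ are copies of $\Delta$. As $\alpha$ and $\beta$ are always plain, the last clause of Lemma 2.2 preserves (ii). ∎

For each $m_{n,k}$ and each $j\le n$ fix a plain point at distance $d_j^k$ from $m_{n,k}$. These are the *companions* of $m_{n,k}$. Write the set of plain points as the union of a strictly increasing sequence of finite sets $\Theta_n$.

## 3. Forcing with marked trees

A *string* is a finite sequence from $\Theta$. It is *plain* if it contains no marks. We write concatenation as juxtaposition. For a string $t$, let $m(t)=m_{n,k}$, where $n$ is the number of occurrences of marks in $t$, and $k$ is the length of the shortest initial segment containing all of them. Appending a plain string to $t$ does not change $m(t)$.

**Definition 3.1.** (a) A *block* of *size* $n$ is a pair $(t,e)$. Here $t$ is a string, called the *key*, such that $\Theta_n$ contains the companions of $m(t)$, and $e$ is an isometry from $\Theta_n\cup\{m(t)\}$ into $\Theta^l$ for some $l\ge1$. The strings $e(\theta)$, $\theta\in\Theta_n$, must be plain; they are the *plain words* of the block. The *marked word* $e(m(t))$ must contain exactly one mark. The block *starts* at $|t|$ and *ends* at $|t|+l$.

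(b) A *tail* is an infinite sequence of blocks $(t_i,e_i)$, each starting where the previous one ends, such that:

(∗) For all $i,n$ and every string $u$ of length $|t_i|$, there is $j\ge i$ such that block $j$ has size at least $n$ and $t_j=uw_i\dots w_{j-1}$, where each $w_k$ is a plain word of block $k$.

(c) For tails $R$ and $T$, let $R\le T$ if each block $(t,e)$ of $R$ spans a run of consecutive blocks of $T$ in the following way. Its plain words are concatenations of plain words of these blocks. Its marked word is $w\mu w'$, where $w,w'$ are concatenations of plain words of $T$, and $\mu$ is the marked word of a block of $T$ whose key is $tw$.

Tails exist: use blocks with $e(\theta)=\langle\theta\rangle$, and choose the keys so as to meet the countably many demands in (∗). A final segment of a tail is a tail, and $\le$ is transitive. Note that (∗) concerns all strings $u$. This allows a tail found above one string to be used above any other.

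**Definition 3.2.** (a) A *condition* is a pair $p=(s,T)$, where $T$ is a tail and the *stem* $s$ is a string whose length is the start of $T$.

(b) The stem is the *node* of level 0. If $u$ is a node of level $i$, then $uw$ is a node of level $i+1$ for each plain word $w$ of block $i$. If $u$ is the key of block $i$ and $\mu$ is its marked word, then $u\mu$ is also a node of level $i+1$, called a *marked node*. The set $[p]\subseteq\Theta^\omega$ of unions of infinite chains of nodes is compact.

(c) For a node $u$ of level $i$, let $p_u$ be the condition with stem $u$ and with the blocks of $T$ from $i$ on. A *plain extension* of $u$ is a node $uw$ with $w$ plain.

(d) Let $(u,R)\le(s,T)$ if $R\le T$ and $u$ is a node of $(s,T)$. The extension is *pure* if $u$ is a plain extension of $s$.

Let $P$ be the resulting forcing notion, and let $y\in\Theta^\omega$ be the union of the stems in the generic filter. Then $y\in[p]$ for each $p\in G$. By (∗), every node has a plain extension that is a key. Hence $y$ passes through infinitely many marked nodes of each $p\in G$.

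**Construction 3.3.** Fix a list $\langle u_k:k\in\omega\rangle$ in which every string occurs infinitely often. Fix $n_k\ge k$ such that $\Theta_{n_k}$ contains the companions of $m(u_k)$ and of $m(\emptyset)$.

Given $(s,T)$, we build a tail $\langle B_k:k\in\omega\rangle\le T$. At the beginning of stage $k$ we have $B_0,\dots,B_{k-1}$ and a *reserve* $R\le T$ that starts where these blocks end. Initially $R=T$.

If one of $B_0,\dots,B_{k-1},R$ starts at $|u_k|$, extend $u_k$ by plain words of the intervening blocks to a string $t$ that reaches the start of $R$. Otherwise let $t$ be any plain string of that length. By (∗), choose a block $(tw,e)$ of $R$ of size at least $n_k$, where $w$ is a concatenation of plain words of $R$. Let $B_k$ have key $t$ and words $we(\theta)$, for $\theta\in\Theta_{n_k}\cup\{m(t)\}$. The new reserve is the part of $R$ after the chosen block.

We may then make finitely many *moves*. A move replaces the reserve $R$ by some $R'\le R$ and appends $h(\theta)$ to the word of $B_k$ indexed by $\theta$. Here $h$ is a homomorphism whose values are concatenations of plain words of $R$ that fill the gap between the starts of $R$ and $R'$. As $h$ is a homomorphism, $B_k$ remains a block.

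The choice of the keys ensures (∗), so the result is a pure extension of $(s,T)$. Two observations about moves will be used repeatedly.

- A move replaces each condition $(u,R)$, where $u$ is a current node of level $k+1$, by a pure extension.
- With $h$ constant, a move can replace any one of these conditions by any prescribed pure extension.

The blocks built after stage $k$ form a tail below the last reserve of stage $k$. This gives the following lemma.

**Lemma 3.4.** *Let each $O_k$ be closed under pure extensions, and suppose that every condition below $p$ has a pure extension in $O_k$. Then $p$ has a pure extension $q$ whose $k$th block has size $n_k$, such that $q_u\in O_k$ for every node $u$ of level $k$.*

*Proof.* First extend $p$ purely into $O_0$. At stage $k$ make one move for each of the finitely many nodes of level $k+1$. ∎

**Lemma 3.5.** *For every sentence $\varphi$ of the forcing language, every condition has a pure extension that decides $\varphi$.*

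*Proof.* By Lemma 3.4 there is a pure extension $q$ in which each node $u$ has one of three colours:

- colour 0, if $q_u\Vdash\varphi$;
- colour 1, if $q_u\Vdash\neg\varphi$;
- colour 2, if no pure extension of $q_u$ decides $\varphi$.

Plain extensions inherit colours. Assume, toward a contradiction, that the stem has colour 2.

Call a colour *abundant* at $u$ if there are blocks of arbitrarily large size whose key is a plain extension of $u$ and whose marked node has that colour. By (∗), some colour is abundant at each node. A colour that is not abundant at $u$ is not abundant at any plain extension of $u$.

We claim that 2 is abundant at every node $u$ of colour 2. If it is not, there are $\varepsilon\in\{0,1\}$ and a plain extension $u'$ of $u$ such that $\varepsilon$ is abundant at all plain extensions of $u'$. Indeed, either this holds for $\varepsilon=0$ and $u'=u$, or 0 fails to be abundant at some $u'$, and then it holds for $\varepsilon=1$.

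Apply Construction 3.3 to $q_{u'}$, with no moves. Whenever $t$ is a plain extension of $u'$ in $q$, choose a block whose marked node has colour $\varepsilon$. In the resulting condition, the first marked node on any branch has colour $\varepsilon$. Since $y$ must pass through a marked node, this pure extension of $q_u$ decides $\varphi$. That is impossible, and the claim follows.

Now apply Construction 3.3 to $q$, with no moves. Whenever $t$ is a node of $q$ of colour 2, choose a block whose marked node has colour 2. By induction, all nodes of the resulting condition $r$ have colour 2. But an extension of $r$ that decides $\varphi$ is a pure extension of $q_u$, where $u$ is its stem. This is a contradiction. ∎

**Corollary 3.6.** (a) *If $\tau$ is a name for an element of $2^\omega$, then densely many $p$ have a continuous $f:[p]\to2^\omega$ with $p\Vdash\tau=f(y)$.*

(b) *$P$ preserves $\omega_1$.*

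*Proof.* (a) By Lemma 3.5 we may apply Lemma 3.4 to the sets $O_k$ of conditions deciding $\tau\restriction k$.

(b) Let $E_n$, $n\in\omega$, be dense open. Let $O_k$ consist of the conditions that, for each $n\le k$, either lie in $E_n$ or have no pure extension in $E_n$. Below any given condition, obtain $q$ from Lemma 3.4. If $r\le q$ lies in $E_n$ and its stem $u$ has level at least $n$, then $r$ is a pure extension of $q_u$, so $q_u\in E_n$. Thus each $E_n$ has a countable subset that is predense below $q$. ∎

## 4. The degrees of the generic extension

For $a\in K$ and $z\in\Theta^\omega$, let $z_a$ be the sequence of the $\equiv_a$-classes of the terms of $z$. We regard it as a real. Then $y_1$ is essentially $y$, and if $a\le b$ then $y_a$ is recursive in $y_b$ and a real of $V$.

**Lemma 4.1.** *If $d\in D$, $a\in K$ and $a\not\le d$, then $y_a\notin V[y_d]$.*

*Proof.* Otherwise some $p$ forces that $y_a$ is the $\xi$th element of $L[A,y_d]$, for a fixed ordinal $\xi$ and a fixed set of ordinals $A\in V$. Let $d=d_j$. We may assume that the stem of $p$ contains at least $j$ marks. Then, by the presence of companions, the marked word of any block whose key extends this stem is $\equiv_d$-equivalent to a plain word of the same block.

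Take $c\in C$ with $d\le c$ and $a\not\le c$. By Lemma 2.3(i), some block of $p$ has two plain words at distance $c$. Hence there are $(s_0,R),(s_1,R)\le p$ with $s_0\equiv_d s_1$ and $s_0\not\equiv_a s_1$.

Suppose $(s_0v,R')\le(s_0,R)$. Replace each marked word of $R$ used in $v$ by a $\equiv_d$-equivalent plain word, obtaining $v'$. Then $(s_1v',R')\le(s_1,R)$ and $s_0v\equiv_d s_1v'$. The same holds with the two sides exchanged.

Work in an extension in which the ground model has only countably many dense subsets of $P$. By extending the two sides alternately, we obtain two $V$-generic filters containing $p$ with the same $y_d$ and different $y_a$. This contradicts the choice of $p$. ∎

It remains to show that there are no other degrees. Fix a condition $p$ and a continuous $f:[p]\to2^\omega$. All conditions considered below extend $p$.

**Definition 4.2.** Let $r=(u,R)$. A *plain path* of $r$ is an infinite concatenation of plain words, one from each block of $R$. For a plain path $z$, let $f_r(z)=f(uz)$.

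(a) $r$ is *$a$-invariant* if $z\equiv_a z'$ implies $f_r(z)=f_r(z')$.

(b) $r$ *rejects* $c\in C$ if no pure extension of $r$ is $c$-invariant.

(c) $r$ has *type* $b$ if it is $b$-invariant and rejects every $c\in C$ with $b\not\le c$.

(d) $r$ is *wild* if no pure extension of $r$ is $d$-invariant for any $d\in D$.

All four properties are inherited by pure extensions. Invariance passes from $a$ to larger elements, and rejection passes from $c$ to smaller ones. By continuity, it suffices to check invariance for paths that differ in a single block.

The next lemma adapts the usual interpolation arguments for uniform trees.

**Lemma 4.3.** (a) *If $r$ is $x$-invariant and $x'$-invariant, where $x,x'\in C$, then some pure extension of $r$ is $(x\wedge x')$-invariant.*

(b) *Let $\Delta\subseteq\Theta$ be finite, and let $\theta_0\neq\theta_1$ be in $\Delta$. Suppose that $f_r(h(\theta_0))=f_r(h(\theta_1))$ for every homomorphism $h$ from $\Delta$ to the plain paths of $r$. Then some pure extension of $r$ is $\rho(\theta_0,\theta_1)$-invariant.*

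(c) *Let $d\in K$. If no pure extension of $r$ rejects any $c\ge d$ in $C$, then some pure extension of $r$ is $d$-invariant.*

*Proof.* For (a) and (b), apply Construction 3.3 to $r$, with no moves. At stage $k$ choose the block $(tw,e)$ so large that its domain contains the plain points supplied by Lemma 2.3(iii), respectively (iv), for all relevant pairs from $\Theta_{n_k}$.

Consider two plain paths of the new condition that differ only in block $k$, where they carry $we(\alpha)$ and $we(\beta)$. Let $z[\theta]$ be the path obtained by putting $e(\theta)$ in place of $e(\alpha)$. For every plain $\theta$ in the domain of $e$ this is a plain path of $r$, and $\theta\mapsto z[\theta]$ is a homomorphism.

In (a), if $\alpha\equiv_{x\wedge x'}\beta$, then $f_r$ is constant on $z[\alpha],z[\gamma_1],z[\gamma_2],z[\gamma_3],z[\beta]$. In (b), if $\rho(\alpha,\beta)\ge\rho(\theta_0,\theta_1)$, apply the hypothesis to the three homomorphisms $\theta\mapsto z[h_i(\theta)]$. In both cases $f_r(z[\alpha])=f_r(z[\beta])$.

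(c) Let $O_k$ consist of the conditions below $r$ that either are not pure extensions of $r$, or are $c$-invariant for every $c\ge d$ occurring as a distance in $\Theta_{n_k}$. Lemma 3.4 applies and gives $q$. Take two $\equiv_d$-equivalent plain paths of $q$ that differ only in block $k$. Their words in that block have such a distance $c$, and the condition at their common node of level $k$ is $c$-invariant. So $f_q$ agrees on them. ∎

**Lemma 4.4.** (a) *If $r$ is wild, then for each $j$ some pure extension of $r$ rejects some $d_j^i$.*

(b) *If $r$ is not wild, then some pure extension of $r$ has a type in $D$.*

*Proof.* (a) By Lemma 4.3(c), some pure extension rejects some $c\ge d_j$. As $c$ is cocompact, $d_j^i\le c$ for some $i$.

(b) We may assume that $r$ is $d$-invariant, where $d\in D$. Build a sequence $r\ge r_0\ge r_1\ge\cdots$ of pure extensions. Attempt each of the following countably many tasks at some step, and carry it out if a pure extension can do so:

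1. for $c\in C$: become $c$-invariant;
2. for $b\le d$: reject some $c\ge b$;
3. for $b\le d$: become $c$-invariant for some $c\in C$ with $b\not\le c$.

Let $A$ be the set of $c\in C$ such that some $r_n$ is $c$-invariant. Every $c\in C\setminus A$ is eventually rejected, by task 1. So $A$ is closed under finite meets, by Lemma 4.3(a). It is also upward closed in $C$, and it contains every $c\ge d$.

Let $b=\bigwedge A$. Then $b\le d$, and by cocompactness $A=\{c\in C:c\ge b\}$. Therefore tasks 2 and 3 for this $b$ could not be carried out. Thus some $r_n$ rejects every $c$ with $b\not\le c$, and has no pure extension that rejects a $c\ge b$. Now apply Lemma 4.3(c) to $r_n$. ∎

When a condition $q$ is given, we say that a node $u$ is invariant, wild, and so on, if $q_u$ is. Two nodes $u,u'$ of the same level are *twins* if $f_{q_u}=f_{q_{u'}}$. They are *separated* if some bit of $f$ is constant on each of $[q_u]$ and $[q_{u'}]$, with different values.

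Being twins is an equivalence relation. Twins share all the properties in Definition 4.2, and they remain twins when the same plain word is appended to both.

**Lemma 4.5.** *There is $q\le p$ with the following properties.*

(i) *Every node of level $k$ either has a type in $D$, or is wild and rejects, for each $j\le k$, some $d_j^i$.*

(ii) *Any two nodes of the same level are twins or are separated.*

(iii) *If two immediate successors $uv,uv'$ of a node $u$ are twins, then they are $\rho(v,v')$-invariant.*

*Proof.* Arrange (i) for the stem by Lemma 4.4, and then apply Construction 3.3. At stage $k$, let $\Delta$ be the domain of $B_k$. We write $e$ for the current isometry of $B_k$ and $R$ for the current reserve.

First treat in turn each pair of distinct nodes $ue(\theta_0),ue(\theta_1)$, where $u$ has level $k$. Put $r_i=(ue(\theta_i),R)$. There are two possibilities.

- Some homomorphism $h$ from $\Delta$ to the plain paths satisfies $f_{r_0}(h(\theta_0))\ne f_{r_1}(h(\theta_1))$. Make a move that appends sufficiently long initial segments of the paths $h(\theta)$. By continuity of $f$, this separates the two nodes.
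- There is no such $h$. Taking $h$ constant, we see that $f_{r_0}=f_{r_1}$. So Lemma 4.3(b) applies to $r_0$, and a move makes the first node $\rho(\theta_0,\theta_1)$-invariant.

Either outcome persists under later moves. Since $e$ is an isometry, this secures (iii).

Next secure (i) at level $k+1$ by moves given by Lemma 4.4. Finally, treat in turn each pair $u,u'$ of nodes of level $k+1$. If $f_{(u,R)}\ne f_{(u',R)}$, separate them by appending to all words a long initial segment of a plain path on which these functions differ. If the functions are equal, they stay equal, because the remaining moves of this stage have $h$ constant and later stages only shrink the tail. This secures (ii). ∎

Call two reals *equivalent* if each is recursive in the other and a real of $V$.

**Theorem 4.6.** *Every real of $V[G]$ is equivalent to $y$ or to $y_b$ for some $b\in D$.*

*Proof.* By Corollary 3.6(a) and density, it suffices to find an extension of $p$ that forces this for $f(y)$. Take $q$ as in Lemma 4.5. Call a marked node $t\mu$ of $q$ *silent* if it is a twin of $tw$ for some plain word $w$, and *loud* otherwise.

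*Case 1: $q$ forces that $y$ passes through infinitely many loud nodes.*

By 4.5(ii), finitely many bits of $f(y)$ determine the twin class of the node of $y$ at any given level.

Let $t\mu$ be a loud node of level $k+1$. We claim that $y$ passes through $t\mu$ iff its node of level $k$ is a twin of $t$ and its node of level $k+1$ is a twin of $t\mu$. One direction is trivial. For the other, let these nodes be $t'$ and $t'v$. If $v$ were plain, then $tv$, $t'v$ and $t\mu$ would be twins, and $t\mu$ would be silent. So $v=\mu$. Since $\mu$ may follow only its key, $t'=t$.

Thus $f(y)$ and a real of $V$ compute the set of loud nodes through which $y$ passes, and the union of these nodes is $y$. Hence $f(y)$ is equivalent to $y$.

*Case 2: otherwise.*

Then some $r\le q$, with stem $u$, forces that $y$ passes through no loud node of $q$ beyond $u$. Consequently no node of $r$ passes through one.

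Let $u_1$ be a node of $r$. We show that

(†) each node of $q$ that extends $u_1$ and is an initial segment of a node of $r$ is a twin of a plain extension of $u_1$ in $q$.

Proceed by induction on levels of $q$. Suppose that $t$ is a twin of a plain extension $t'$ of $u_1$. For plain $w$, the node $tw$ is a twin of $t'w$. A silent node $t\mu$ is a twin of some $tw$, and hence of $t'w$. This proves (†). In the rest of the proof, levels, twins and the properties of nodes refer to $q$.

We claim that $u$ is not wild. Suppose that it is, and let $n$ be the number of marks in $u$. Take a plain extension $u_1$ of $u$ in $r$ of level at least $n+1$. By 4.5(i) there is $i$ such that $u_1$ rejects $d_j^i$ for all $j\le n+1$.

Extend $u_1$ in $r$ by plain words to a length greater than $i$, then to a marked node of $r$, and then to a second marked node of $r$. The second mark belongs to a marked node $t\mu$ of $q$ with $m(t)=m_{n+1,k}$ for some $k\ge i$. This node is silent, so it is a twin of some $tw$.

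By 4.5(iii), $t\mu$ is $\rho(\mu,w)$-invariant. By Lemma 2.3(ii), there is $j\le n+1$ with
$$\rho(\mu,w)\le d_j^k\le d_j^i .$$
So $t\mu$ is $d_j^i$-invariant. But by (†) it is a twin of a plain extension of $u_1$, and therefore rejects $d_j^i$. This contradiction proves the claim.

So $u$ has a type $b\in D$. By (†), every silent node $t\mu$ used by $r$ beyond $u$ also has type $b$. By 4.5(iii), its twin $tw$ then satisfies $\mu\equiv_b w$.

Given $x\in[r]$, replace each marked word of $q$ used after $u$ by such a word $w$. This yields a plain path $z$ of $q_u$ with $x\equiv_b uz$. The nodes of $x$ and of $uz$ are twins at every level, so $f(x)=f_{q_u}(z)$ by continuity.

For plain paths $z,z'$ of $q_u$ we have
$$f_{q_u}(z)=f_{q_u}(z')\quad\text{iff}\quad z\equiv_b z'.$$
From right to left this is invariance. For the converse, suppose $z\not\equiv_b z'$, and consider the first block in which their words $v,v'$ are not $\equiv_b$-equivalent. By invariance we may assume that the paths agree before this block. The two nodes ending in $v$ and $v'$ reject $\rho(v,v')$, so by 4.5(iii) they are not twins. By 4.5(ii) they are separated.

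It follows that for $x,x'\in[r]$ we have $f(x)=f(x')$ iff $x_b=x'_b$. By compactness, $x_b\mapsto f(x)$ is a homeomorphism between two compact sets, coded in $V$. Hence $r$ forces that $f(y)$ is equivalent to $y_b$. ∎

By Theorem 4.6 every degree is represented by some $y_a$ with $a\in D\cup\{1\}$. By Lemma 4.1 and the remark preceding it, for such $a,b$ we have $y_a\in V[y_b]$ iff $a\le b$, and in that case $y_a$ is recursive in $y_b$ and a real of $V$. Together with Corollary 3.6(b), this proves the Main Theorem.

## 5. Lattices that are realized, and a limit of the method

Call a lattice *realizable* if it is the lattice of all degrees of constructibility of reals in a cardinal-preserving generic extension of $L$. In $L$ the forcing $P$ has size $\aleph_1$, so it preserves all cardinals. In the first two results below we work in $L$, and lattices have $0\ne1$.

**Corollary 5.1.** *A countable complete lattice $\Lambda$ is realizable in each of the following cases.*

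(a) *$\Lambda$ is obtained from countably many dual algebraic lattices $K_i$ by identifying their least elements and identifying their greatest elements.*

(b) *Every ideal $[0,d]$ with $d\ne1$ satisfies both infinite distributive laws.*

*Proof.* (a) Let $K=\prod_iK_i$. Its cocompact elements are the sequences of cocompact elements that equal 1 in all but finitely many places. So $K$ satisfies the hypothesis of the Main Theorem. Let $D$ consist of the sequences that are nonzero in at most one place and equal 1 in no place.

(b) Let $J$ be the set of $j\ne1$ in $\Lambda$ that are not the join of the elements strictly below them. Let $K$ be the lattice of downward closed subsets of $J$. It is dual algebraic, and its cocompact elements are the complements of the finitely generated upward closed sets. We show that $d\mapsto J\cap[0,d]$ is an isomorphism of $\Lambda\setminus\{1\}$ onto a downward closed subset of $K$.

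Suppose $a\ne1$ and $a\not\le b$. The interval $[a\wedge b,a]$ contains a covering pair $u<v$, since otherwise a maximal chain in it would be countable, complete and dense. Let
$$j=\bigwedge\{x\le a:x\vee u\ge v\}.$$
Then $j\le v$, and $j\vee u=v$ by distributivity. Every $x<j$ satisfies $x\le u$, so $j\in J$. Also $j\le a$ and $j\not\le b$. Thus the map is an order embedding.

If $A\subseteq J\cap[0,d]$ is downward closed and $j\in J$ is below $\bigvee A$, then $j=\bigvee_{x\in A}(j\wedge x)$, and so $j\in A$. Hence $A=J\cap[0,\bigvee A]$, and the image is downward closed. ∎

Complete chains satisfy both infinite distributive laws. Combining (b) with Lubarsky's theorem gives an exact result, which includes the example in the introduction.

**Corollary 5.2.** *Let $\Lambda$ be a countable lattice with 0 and 1 whose proper principal ideals are chains. Then $\Lambda$ is realizable iff it is complete.*

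Now let $\Lambda^*$ consist of $0$ and elements $x_n,a_n$ $(n\in\omega)$, with the order generated by
$$0<x_{n+1}<x_n<a_n,\qquad a_{n+1}<a_n .$$
This is a countable complete distributive lattice in which $a_n=x_n\vee a_{n+1}$ and $\bigwedge_na_n=0$. The following proof uses the fact, also behind [7], that a sequence whose final segments lie in all of a decreasing family of models is itself in all of them.

**Theorem 5.3.** *Assume that, for all reals $u,v$, if $u\in L[v]$ then $u$ is recursive in $v$ and a constructible real. Then the degrees of constructibility are not isomorphic to $\Lambda^*$.*

*Proof.* Suppose that they are. Then $\omega_1^L=\omega_1$, since otherwise a Cohen real over $L$ would give three pairwise incomparable degrees.

Choose reals $v_0,z_0\in2^\omega$ of degrees $x_0,a_0$. Let $v_{n+1}$ be the least real of degree $x_{n+1}$ in the canonical well-ordering of $L[v_n]$. Let $z_{n+1}$ be the least real of degree $a_{n+1}$ in that of $L[z_n]$.

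The degree $x_{n+1}$ is the greatest one strictly below $x_n$. The degree $a_{n+1}$ is the greatest one strictly below $a_n$ whose predecessors do not form a chain. Therefore
$$\langle v_n:n\in\omega\rangle\in L[v_0]\qquad\text{and}\qquad\langle v_n,z_n:n\ge m\rangle\in L[z_m]\ \text{ for every } m .$$

By the assumption, $z_n=\Phi_n(v_n,z_{n+1})$ for some Turing functional $\Phi_n$ with a constructible oracle. Take the $<_L$-least one. For each $j$, define $k_j(0)=j$, and let $k_j(n+1)$ be the length of the part of $z_{n+1}$ that $\Phi_n$ uses to compute $z_n\restriction k_j(n)$.

The sequence $\langle\Phi_n:n\in\omega\rangle$ and each function $k_j$ belong to every $L[z_m]$. Indeed, their parts from $m$ on can be defined there, and their first $m$ terms are constructible. They are coded by reals and $\bigwedge_ma_m=0$, so they belong to $L$.

Since $\omega_1^L=\omega_1$, some $g\in L$ eventually dominates every $k_j$. The sequence $\langle z_n\restriction g(n):n\in\omega\rangle$ also belongs to every $L[z_m]$, and hence to $L$.

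Working in $L[v_0]$, apply $\Phi_{n-1},\dots,\Phi_0$ in succession to $z_n\restriction g(n)$, with the side oracles $v_{n-1},\dots,v_0$. This gives a partial function contained in $z_0$, and it includes $z_0\restriction j$ whenever $k_j(n)\le g(n)$. The union over all $n$ is $z_0$. Thus $z_0\in L[v_0]$, contradicting $a_0\not\le x_0$. ∎

We do not know whether $\Lambda^*$ is realizable without the assumption of Theorem 5.3.
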